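\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\numberwithin{equation}{section}

\title{\uppercase{The main component of the invariant Hilbert scheme of a spherical variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
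\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\maketitle

\begin{abstract}
Let $\X$ be an affine spherical variety, possibly non-normal, under a connected reductive group
$\GG$ in characteristic zero, and let $G\subset\GG$ be any closed normal subgroup. The main
component $H_0$ of the invariant Hilbert scheme of $G$-orbit closures in $\X$ is a spherical
$\GG/G$-variety. We compute its colored fan from the weight monoid, the colors and the spherical
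roots of $\X$. When $\GG$ is a torus, this is Chuvashova's description by integral fibers. In
general the weight monoid has to be enlarged by an explicit set of roots. We also obtain the
colored fan and a normality criterion, in terms of covariants, when $H_0$ is spherical but $\X$
need not be.
\end{abstract}

\section{Introduction}

Given an affine variety with an action of a reductive group $G$, the invariant Hilbert scheme of
Alexeev and Brion \cite{AB, Br2} classifies the closed $G$-stable subschemes whose coordinate rings
are isomorphic to a prescribed $G$-module. For a torus it is the multigraded Hilbert scheme of
\cite{HS}. If the prescribed module is that of a general orbit closure, then these closures and
their flat limits make up the main component $H_0$.

Our setting is as follows. Let $\X$ be an affine spherical variety, not necessarily normal, under a
connected reductive group $\GG$, with weight monoid $\Omega$, and let $G$ be a closed normal
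subgroup of $\GG$. Then $H_0$ is spherical under $\GG/G$. Chuvashova \cite{C} treated the case where
$\GG$ and $G$ are tori. She proved that the fan of $H_0$ is the coarsest common refinement of the
normal fans of the integral fibers $\conv(\pi^{-1}(\chi)\cap\Omega)$, where $\pi$ is the restriction
of characters to $G$, and she deduced the fan of the universal family over $H_0$. Our main result
(Theorem \ref{main}) removes, in characteristic zero, the assumption that the groups are tori. It
gives both colored fans, for every $\X$ and every $G$, in terms of the combinatorial data of $\X$.

For a positively graded affine space, the toric result goes back to Stillman, Sturmfels and Thomas
\cite{SST}, who also showed that $H_0$ can be non-normal. The other components were studied by
Birkner \cite{Bi}, and the main component for an arbitrary affine variety with a torus action by
Chuvashova and Pechenkin \cite{CP}. Terpereau \cite{Te1} proposed to determine main components by
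the theory of spherical embeddings. Spherical main components have been found in particular
families, such as certain representations of classical groups \cite{Te2, LT} and Popov's
$SL_2$-varieties \cite{Ku}. We know of no earlier general formula.

The toric formula does not carry over as it stands (Example \ref{ex1}). First, the fibers of $\pi$
have to be divided into cosets of the weight lattice of $H_0$. Second, $\Omega$ has to be replaced
by a larger monoid $\hO$. It is obtained by subtracting certain roots, which are read off from the
colors moved both by $G$ and by its centralizer. On the valuation cone, the colored fan of $H_0$ is
then the common refinement of the normal fans of the integral fibers of $\hO$. The reason for the
enlargement is that general orbit closures may have multiplicities greater than one, so that the
modules of covariants have higher rank.

In Section 4 we work under a weaker hypothesis: $G$ is any reductive group, and $H_0$ is spherical
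under a group commuting with $G$. We express the colored fan through determinants of covariants and
give a criterion for $H_0$ to be normal (Theorem \ref{general}). This part combines the embedding
into Grassmannians used in \cite{HS, C, Te2} with the method of moment polyhedra \cite{Br1, Ti}. In
Section 5 we compute the resulting polyhedra. The main step is a product formula for lowering
operators, in the spirit of the Gelfand--Tsetlin formulas. It is obtained by the reflection argument
that underlies Zhelobenko's operators \cite{Zh} and the dynamical Weyl group \cite{EV}. As in the
toric case, the colored fan determines $H_0$ up to normalization. We do not reduce the normality
criterion to the combinatorial data of $\X$.

\section{Conventions and notation}

The field $k$ is algebraically closed of characteristic zero, varieties are irreducible, and cones
and polyhedra are taken over $\Q$. We write $\C^\vee$ for the dual of a cone $\C$, and
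$(a)_m=a(a-1)\cdots(a-m+1)$. For the facts recalled in this section see \cite{Kn1, Ti}.

Let $L$ be a connected reductive group with Borel subgroup $B=TU$, Lie algebra $\fl$ and root vectors
$e_\alpha$. Taking $U$-invariants preserves finite generation of $L$-algebras and of equivariant
modules over them. An $L$-variety $Y$ is {\it spherical} if $B$ has a dense orbit in $Y$; normality
is not assumed. Let $O$ be the open $L$-orbit. The weights of the $B$-eigenvectors in $k(Y)$ form a
lattice $\Chi(Y)=\Chi(O)$. We denote by $t^\nu$ the eigenvector of weight $\nu$ with value $1$ at a
fixed point of the dense $B$-orbit.

The $L$-invariant valuations of $k(Y)$ are identified with the linear forms $v(\nu)=v(t^\nu)$. They
form a polyhedral cone $\V(Y)$, and $\V(Y)^\vee=-\cone(\Sigma)$. Here $\Sigma$ is the set of
{\it spherical roots}, which are primitive in $\Chi(Y)$ and are non-negative combinations of simple
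roots. For $v\in\V(Y)$ and a non-zero rational section $g$ of a linearized line bundle we have
\begin{equation}\label{val}
v(lg/g)=0\quad(l\in L),\qquad v(\xi g/g)\ge0\quad(\xi\in\fl).
\end{equation}
A dominant equivariant morphism induces a surjection of valuation cones.

The {\it colors} are the $B$-stable prime divisors of $O$. For a $B$-stable prime divisor $D$ of the
normalization $\widetilde Y$ put $\rho_D(\nu)=\ord_D t^\nu$. If $v\in\V(Y)$ has a center on
$\widetilde Y$, its {\it colored cone} is the pair $(\C_v,\F_v)$, where $\C_v$ is generated by the
$\rho_D$ with $D$ containing the center, and $\F_v$ is the set of colors among these $D$. These pairs
form the {\it colored fan} of $Y$, which determines $\widetilde Y$. They correspond bijectively to
the orbits in $\widetilde Y$, the maximal ones to the closed orbits, and $v$ lies in the relative
interior of $\C_v$.

We use the {\it local structure theorem} in the following form (\cite{BLV}, \cite[Section 2]{Kn2}).
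Let $f$ be a $B$-eigensection of a linearized line bundle on an $L$-variety $Y$, and let
$\Par=\Par_uL_0$, with $T\subset L_0$, be the Levi decomposition of the stabilizer of the line $kf$.
Then $Y_f=\{f\ne0\}$ is $\Par$-isomorphic to $\Par_u\times Z$, where $Z\subset Y_f$ is closed and
$L_0$-stable, and the subalgebra $k[\Par_u]$ is generated by the functions $\xi f/f$, $\xi\in\fl$.

A simple root $\alpha$ {\it moves} a color $D$ if the minimal parabolic subgroup of $\alpha$ does not
preserve $D$. Suppose that $L$ is the product of a torus and a simply connected group. Then the
preimage of $D$ in $L$ has an equation $\sigma_D\in k[L]$, which is a $B$-eigenvector of some weight
$\omega_D$. A rational $B$-eigensection $g$ of a linearized line bundle on $O$, viewed as a function
on $L$, equals $\prod_D\sigma_D^{\ord_Dg}$ up to a scalar and a character. We need the following
properties of colors (\cite{Lu}, \cite[Section 30]{Ti}).
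\begin{itemize}
\item[(L1)] A simple root moves at most two colors. It moves two if and only if it is a spherical root.
\item[(L2)] If $\alpha$ does not move $D$, then $\la\omega_D,\alpha^\vee\ra=0$. If it does, this
number is $2$ when $2\alpha\in\Sigma$, and $1$ otherwise. Moreover,
$\alpha^\vee=\sum_D\la\omega_D,\alpha^\vee\ra\rho_D$ on $\Chi(Y)$.
\item[(L3)] Let $D$ be moved by a simple root lying in $\Sigma$, and let $\gamma\in\Sigma$. Then
$\rho_D(\gamma)\le1$, with equality if and only if $\gamma$ is a simple root moving $D$.
\end{itemize}

\section{Definitions and preliminaries on invariant Hilbert schemes}

Let $G$ be a reductive group, possibly disconnected, and let $\X$ be an affine $G\times L$-variety.
In this section and the next we assume only that $G\times B$ has a dense orbit in $\X$. Fix a point
$x$ of this orbit and put
$$\X^0=(G\times L)x,\qquad X=\overline{Gx},\qquad A=k[\X]^G,\qquad F=k(\X)^G.$$
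For a finite-dimensional $G$-module $M$, the module of covariants $S_M=(k[\X]\otimes M)^G$ is a
finitely generated $A$-module with an action of $L$. Put $h(M)=\dim(k[X]\otimes M)^G$. In particular
$h(k)=1$.

The {\it invariant Hilbert scheme} $H$ parametrizes the flat families of closed $G$-stable subschemes
of $\X$ whose sheaves of covariants are locally free of ranks $h(M)$. It is projective over
$\Spec A$, and $L$ acts on $H$ and on the universal family $p:\W\to H$; see
\cite[Theorem 2.11 and Section 3]{Br2}. Let $O$ be the $L$-orbit of the point $X\in H$. Let $H_0$ be
its closure with the reduced structure, and let $\W_0=p^{-1}(H_0)$.

\begin{proposition}\label{comp}
$(1)$ The orbit $O$ is open in $H$, so $H_0$ is an irreducible component.

$(2)$ $\W_0$ is a variety with open $G\times L$-orbit $\X^0$, and the fibers of $\X^0\to O$ are the
$G$-orbits. Hence $k(O)=F$, and $H_0$ is a spherical $L$-variety.
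\end{proposition}

\begin{proof}
(1) Since $p$ is flat, the subschemes meeting $\X^0$ form an open subset of $H$. Such a subscheme
contains $lX$ for some $l\in L$. It has the same multiplicities as $lX$, so it equals $lX$.

(2) Let $K\subset L$ be the stabilizer of $X$. By flatness, $p^{-1}(O)=L\times^KX$ is schematically
dense in $\W_0$. It is reduced, and it contains $L\times^KGx\simeq\X^0$ as a dense open subset.
\end{proof}

From now on we consider modules $M$ with $h(M)>0$. The vector bundle
$(p_*\OO_{\W_0}\otimes M)^G$ on $H_0$ is generated by $S_M$, and its space of rational sections is
$FS_M\subset k(\X)\otimes M$. Let $\LL_M$ be its determinant.

\begin{definition}
The {\it determinant module} $J_M\subset H^0(H_0,\LL_M)$ is the linear span of the sections
$g_1\wedge\dots\wedge g_{h(M)}$ with $g_i\in S_M$. We denote by $\Omega_M$ the set of highest weights
of the $L$-module $J_M$, and we put $P_M=\conv(\Omega_M)$.
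\end{definition}

The module $J_M$ can be computed in $\bigwedge^{h(M)}_F(FS_M)$ without knowing $H_0$. It has no base
points, $J_k=A$, and $J_{M\oplus M'}=J_MJ_{M'}$. Since $H_0$ is spherical, the highest weight vector
$f_\mu\in J_M$ of weight $\mu$ is unique up to a scalar, and $\Omega_M$ lies in one coset of
$\Chi(O)$. Since $J_M^U$ is finitely generated over $A^U$, the set $P_M$ is a polyhedron with
recession cone $P_k$.

\begin{lemma}\label{proj}
If $M$ is the sum of a sufficiently large finite set of simple modules, then
$$H_0=\Proj\bigoplus_{r\ge0}J_M^r,\qquad \W_0=\Proj\bigoplus_{r\ge0}k[\X]J_M^r,$$
where $J^0_M=A$.
\end{lemma}

\begin{proof}
The scheme $H\times\X$ is noetherian, so the ideal of $\W$ is generated by finitely many of its
isotypic components. Let $M$ contain the duals of the corresponding simple modules. Consider the
morphism over $\Spec A$ from $H$ to the Grassmannian of locally free quotients of rank $h(M)$ of the
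$A$-module $S_M$. The image of a family determines those isotypic components of its ideal, and hence
the family itself. Thus this morphism is a proper monomorphism, that is, a closed immersion. Composing
it with the Pl\"ucker embedding, we get the first formula. The second follows because $\W_0$ is a
closed subvariety of $H_0\times_{\Spec A}\X$.
\end{proof}

\section{Colored fan of the main component}

Put $\V=\V(O)$. We deal with polyhedra $Q$ lying in affine spaces over $\Chi(O)_\Q$. A linear form
$v$ on $\Chi(O)$ is then a function on $Q$, up to a constant fixed by choosing an origin. If $v$ is
bounded below on $Q$, let $Q^v$ be the face where it is minimal, and let $N_v(Q)$ be the normal cone
of this face, consisting of the forms that attain their minimum on all of $Q^v$.

\begin{definition}
Consider a family of such polyhedra, and let $\V_0$ be the set of $v\in\V$ bounded below on all of
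them. A {\it chamber} of the family is a maximal convex cone in $\V_0$ on which all the functions
$v\mapsto\min_Qv$ are linear. Thus the chambers are the maximal cones cut on $\V$ by the coarsest
common refinement of the normal fans.

Suppose that each $Q$ carries non-negative affine functions $\ell_D$ indexed by the colors. The
{\it colored normal fan} of the family is the set of pairs
$$\Bigl(\ \bigcap_QN_v(Q),\ \ \{D\ ;\ \ell_D\text{ vanishes on }Q^v\text{ for all }Q\}\ \Bigr),
\qquad v\in\V_0.$$
\end{definition}

For a color $D$, the function $\mu\mapsto\ord_Df_\mu$ on $\Omega_M$ extends to an affine function
$\ell_D$ with linear part $\rho_D$. We put
$$Q_M=\{\mu\in P_M+\V^\vee\ ;\ \ell_D(\mu)\ge0\text{ for all }D\}.$$
Then $P_M\subset Q_M$, and each $v\in\V$ has the same infimum on both. For these polyhedra
$\V_0=\V\cap P_k^\vee$. Given $v\in\V_0$, put
$$\Omega^v_M=\Omega_M\cap P^v_M,\qquad \Gamma_v=\bigcup_M\,(\Omega_M-\Omega^v_M)\subset\Chi(O).$$

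\begin{theorem}\label{general}
$(1)$ The colored fan of $H_0$ is the colored normal fan of the polyhedra $Q_M$. One module $M$ as in
Lemma $\ref{proj}$ suffices.

$(2)$ Intersecting the maximal colored cones with $\V$ gives a bijection between the closed orbits
of $H_0$ and the chambers of the polyhedra $P_M$ with $M$ simple.

$(3)$ For $v\in\V_0$ the set $\Gamma_v$ is a monoid. The variety $H_0$ is normal at the general
point of the center of $v$ if and only if $\Gamma_v=\cone(\Gamma_v)\cap\Chi(O)$.

$(4)$ If $\X$ is spherical under a connected reductive subgroup of $G\times L$, then the same
statements hold for $\W_0$ under this subgroup, with $k[\X]J_M$ in place of $J_M$.
\end{theorem}

\begin{proof}
By properness, $v\in\V$ has a center on $H_0$ if and only if $v\ge0$ on $A$, that is, $v\in\V_0$.
Let $C\subset H_0$ and $\widetilde C\subset\widetilde H_0$ be its centers. The module $J_M$ has no
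base points and is spanned by translates of the $f_\mu$, so some $f_{\mu_0}$ does not vanish on $C$.
Considering the quotients $f_\mu/f_{\mu_0}$, we see that
\begin{equation}\label{nonvan}
f_\mu|_C\ne0\quad\text{if and only if}\quad\mu\in\Omega^v_M.
\end{equation}
In particular, $\min_{P_M}v$ is additive with respect to direct sums of modules.

We construct a chart around $C$. Take $M_0$ as in Lemma \ref{proj} and put
$R=\bigoplus_rJ^r_{M_0}$. Choose finitely many homogeneous $B$-eigenvectors generating $R^U$, and let
$f$ be the product of those that do not vanish on $C$. Each $R_r$ is multiplicity-free, so every
homogeneous $B$-eigenvector is proportional to a monomial in the generators. If it does not vanish on
$C$, it therefore divides a power of $f$. It follows that $\deg f>0$ and that $Y=(H_0)_f$ is affine.
By complete reducibility, the $B$-eigenvectors in the homogeneous coordinate ring of $C$ lift to $R$.
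Hence every $B$-eigenvector in $k[C\cap Y]$ is invertible. By the Lie--Kolchin theorem, $C\cap Y$ is
a single $B$-orbit.

We claim that
\begin{center}
$(*)$\quad every non-empty closed $B$-stable subset of $Y$ contains $C\cap Y$.
\end{center}
Write $Y=\Par_u\times Z$ by the local structure theorem, and put $B_0=B\cap L_0$. The affine variety
$Z$ has a dense $L_0$-orbit, hence a unique closed one. This closed orbit is $C\cap Z$, and $B_0$ is
transitive on it. Let $Z'\subset Z$ be non-empty, closed and $B_0$-stable. Then $L_0Z'$ is closed, so
it contains $C\cap Z$. Hence $Z'$ meets $C\cap Z$, and therefore contains it. This proves $(*)$.

The same holds for $\widetilde C$ in $\widetilde Y=\Par_u\times\widetilde Z$. Indeed,
$\widetilde C\cap\widetilde Z$ is irreducible and finite over $C\cap Z$, so it is again a single
$B_0$-orbit. Thus $\widetilde C$ is determined by $C$, and the normalization is bijective on orbits.
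Moreover, a $B$-stable prime divisor contains $\widetilde C$ if and only if it meets $\widetilde Y$.
Consequently
$$\F_v=\{D\ ;\ \ord_Df=0\},$$
and the weight monoid of $k[\widetilde Y]^U$ is $\C_v^\vee\cap\Chi(O)$.

The weight monoid of $k[Y]^U$ is $\Gamma_v$. Indeed, its eigenvectors have the form $g/f^s$ with $g$
an eigenvector in $R$, so their weights lie in $\Gamma_v$ by \eqref{nonvan}. Conversely, if
$\mu\in\Omega^v_M$, then $f_\mu$ has no zeros on $Y$ by $(*)$, and $J_M/f_\mu\subset k[Y]$.

These two monoids are the sets of highest weights of the multiplicity-free $L_0$-modules
$k[\widetilde Z]$ and $k[Z]$. The first algebra is finite over the second, so
$\cone(\Gamma_v)=\C_v^\vee$. The algebras coincide if and only if the monoids do. Applying $(*)$ to
the non-normal locus, we obtain (3).

Let $\mu\in Q_M$, and let $g$ be a rational $B$-eigensection of some $\LL_M^r$ of weight $r\mu$. By
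the definition of $Q_M$ and \eqref{nonvan}, $g$ has no poles along the colors or along the $L$-stable
prime divisors of $\widetilde H_0$. So $g$ is regular on $\widetilde H_0$. If $\mu\in Q^v_M$, then $g$
does not vanish on $\widetilde C$, and so it has no zeros on $\widetilde Y$. Therefore
$$\C_v\subset N_v(Q_M),\qquad \F_v\subset\{D\ ;\ \ell_D|_{Q_M^v}=0\}.$$
For $M=M_0$ both inclusions are equalities. This is because the highest weights of $R_r$ lie in
$rQ_{M_0}$, and the weight of $f$ lies in $(\deg f)Q^v_{M_0}$. This proves (1).

By (1), all the functions $v\mapsto\min_{Q_M}v$ are linear on each cone $\C_v\cap\V$. Conversely, if
they are linear on a convex cone $\sigma\subset\V_0$, and $v$ lies in the relative interior of
$\sigma$, then $\sigma\subset N_v(Q_M)$ for all $M$, so that $\sigma\subset\C_v$. By additivity,
linearity has to be checked only for simple $M$. This proves (2).

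The argument used only Lemma \ref{proj} and the fact that the $J_M$ are equivariant linear systems
without base points, finitely generated over $A$ and multiplicative in $M$. The systems $k[\X]J_M$ on
$\W_0$ have the same properties over $k[\X]$. This proves (4).
\end{proof}

\section{Integral fibers of a weight monoid}

Now let $\X$ be an affine spherical variety under a connected reductive group $\GG$, and let $G$ be a
closed normal subgroup. After passing to a finite cover of $\GG$ and to the preimage of $G$, we may
assume that
$$\GG=G'\times L,\qquad G=G'\times G''.$$
Here $G'$ is semisimple and simply connected, with Borel subgroup $T'U'$, the group $L$ is the product
of a torus and a simply connected group, and $G''$ is central in $L$. The previous sections apply to
$G$ and $L$. We denote by $\Omega\subset\Chi(\X)$ the monoid of highest weights of $k[\X]$, by $\Sigma$
the set of spherical roots of $\X$, and by $\pi$ the restriction of characters to $T'\times G''$. As
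before, $\V$ is the valuation cone of $O$. It is the image of $\V(\X)$.

Call a color of $\X$ {\it vertical} if it is $G$-stable, and {\it horizontal} otherwise. The vertical
colors are the preimages of the colors of $O$, and we identify them with the latter. The horizontal
colors are those moved by a simple root of $G'$. We have
$$\Chi(O)=\{\nu\in\Chi(\X)\ ;\ \pi(\nu)=0,\ \rho_D(\nu)=0\text{ for all horizontal }D\},$$
since a function with a $G'$-stable divisor on $\X^0$ is $G'$-invariant. Put
$$\Chi^+=\{\nu\in\Chi(\X)\ ;\ \rho_D(\nu)\ge0\text{ for all horizontal }D\}.$$
Let $\Par=\Par_uL_0\subset L$ be the common stabilizer of the vertical colors. The simple roots of
$L_0$ are those of $L$ that move no vertical color. By (L2), their coroots vanish on $\Chi(O)$ and are
non-negative on $\Chi^+$.

\begin{definition}
Consider a simple root of $L$ that moves two colors of $\X$. It is {\it inner} if both are horizontal,
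and {\it outer} if exactly one is. Let $W$ be the group generated by the reflections in the inner
roots, and let $\Delta$ be the union of the $W$-orbits of the outer roots. The {\it enlarged weight
monoid} is
$$\hO=(\Omega-\N\Delta)\cap\Chi^+.$$
Its {\it integral fibers} are the sets $P_c=\conv(c\cap\hO)$, where $c$ runs over the cosets in
$\Chi(\X)/\Chi(O)$ that meet $\hO$.
\end{definition}

An element of $\Delta$ is an outer root plus a sum of inner roots, so $\Delta\subset\N\Sigma$. The
monoid $\hO$ is finitely generated, and hence the $P_c$ are polyhedra.

Let $d_c$ be the dimension of the simple $L_0$-module with highest weight $\nu\in c$. It does not
depend on $\nu$. Let $\bar\nu$ denote the average of $\nu$ over the Weyl group of $L_0$. For a vertical
color $D$ choose a simple root $\alpha$ moving it, and define a linear form on $\Chi(\X)$ by
\begin{equation}\label{ell}
\ell_D(\nu)=\begin{cases}
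\rho_D(\nu)&\text{if $\alpha$ moves two vertical colors,}\\
\la\bar\nu,\alpha^\vee\ra/\la\omega_D,\alpha^\vee\ra&\text{otherwise.}
\end{cases}
\end{equation}
For a horizontal color put $\ell_D=0$. Finally, for a finite non-empty set $\Xi\subset\pi(\Omega)$ put
$$Q_\Xi=\Bigl\{\mu\in\sum_{\pi(c)\in\,\Xi}d_cP_c+\V^\vee\ ;\ \ell_D(\mu)\ge0\text{ for all }D\Bigr\}.$$
The sum is finite by Corollary \ref{lattice} below.

\begin{theorem}\label{main}
$(1)$ The subdivision induced on $\V$ by the colored fan of $H_0$ is the one cut by the coarsest
common refinement of the normal fans of the integral fibers $P_c$. That is, the closed orbits of $H_0$
correspond bijectively to the chambers of the $P_c$, and their colored cones meet $\V$ in these
chambers.

$(2)$ The colored fan of $H_0$ is the colored normal fan of the polyhedra $Q_\Xi$ with the functions
$\ell_D$, $D$ vertical. One sufficiently large set $\Xi$ suffices.

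$(3)$ The colored fan of $\W_0$ is the colored normal fan, with respect to $\V(\X)$, of the polyhedra
$$\{\mu+\eta\ ;\ \mu\in Q_\Xi,\ \ \eta\in\cone(\Omega)-\cone(\Sigma),\ \
\ell_D(\mu)+\rho_D(\eta)\ge0\ \text{for all }D\}$$
with the functions $\ell_D(\mu)+\rho_D(\eta)$. Its maximal cones meet $\V(\X)$ in the maximal cones
cut on $\V(\X)\cap\cone(\Omega)^\vee$ by the preimages of the chambers of $(1)$.
\end{theorem}

\begin{remark}
If no color is moved by a simple spherical root of $L$ and also by a simple root of $G'$, then
$\hO=\Omega$. If $G$ is central, then moreover the cosets $c$ are the fibers of $\pi$, all $d_c$ equal
$1$, and $\ell_D=\rho_D$. If $\GG$ is a torus, there are no colors and $\V$ is the whole space, so we
recover both parts of the main theorem of \cite{C} in characteristic zero.
\end{remark}

We start with two lemmas on simple roots that move two colors.

\begin{lemma}\label{rankone}
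Let a simple root $\alpha$ move two colors $D^+,D^-$ of $\X$, and put
$g^\pm=e_{-\alpha}\sigma_{D^\pm}/\sigma_{D^\pm}$. The functions $g^\pm$ are linearly independent, and
$e_{-\alpha}$ can be rescaled so that $g^+-g^-=t^{-\alpha}$. Then, with $n^\pm=\rho_{D^\pm}(\nu)$, we
have
$$e_{-\alpha}t^\nu=(n^+g^++n^-g^-)\,t^\nu.$$
If $m=\la\nu,\alpha^\vee\ra+1\ge0$, then $e_{-\alpha}^m t^\nu=(n^+)_m\,t^{\nu-m\alpha}$.
\end{lemma}

\begin{proof}
Since $\alpha$ moves $D^\pm$, the function $g^\pm$ has a pole along $D^\pm$, and it has no other poles
on $\X^0$. By (L2), $e_\alpha g^+$ and $e_\alpha g^-$ are the same constant, and the other simple root
vectors kill $g^\pm$. So $g^+-g^-$ is a non-zero eigenvector of weight $-\alpha$. Again by (L2),
$$\exp(ze_{-\alpha})\,t^\nu=(1+zg^+)^{n^+}(1+zg^-)^{n^-}t^\nu.$$
The coefficient of $z$ gives the first formula. For $m=n^++n^-+1$, write the coefficient of $z^m$ as a
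residue and substitute $y=z/(1+zg^-)$. It becomes the coefficient of $y^m$ in
$(1+y(g^+-g^-))^{n^+}t^\nu$. This gives the second formula.
\end{proof}

Let $\Sigma_L$ be the set of spherical roots of $\X$ that are combinations of simple roots of $L$.

\begin{lemma}\label{form}
The space $\Q\Sigma_L$ carries a positive semidefinite form $(\cdot|\cdot)$, integral on elements of
$\Chi(\X)$, with the following properties.

$(1)$ Its kernel is the common kernel of the $\rho_D$ with $D$ horizontal. It lies in $\Chi(O)_\Q$
and contains the elements of $\Sigma_L$ that are neither inner nor outer.

$(2)$ If $\gamma$ is inner, then $\la\tau,\gamma^\vee\ra=2(\tau|\gamma)/(\gamma|\gamma)$. In particular,
the form is $W$-invariant.

$(3)$ If $\tau\in\Delta$, then $(\tau|\tau)=1$. If moreover $D$ is horizontal and $\rho_D(\tau)\ne0$,
then $\rho_D=\pm(\tau|\cdot)$ on $\Q\Sigma_L$.
\end{lemma}

\begin{proof}
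Let $D$ be a horizontal color with $\rho_D\ne0$ on $\Q\Sigma_L$, and let $\alpha$ be a simple root of
$G'$ moving $D$. The coroot $\alpha^\vee$ vanishes on $\Q\Sigma_L$. By (L2), $\alpha$ moves a second
color $D'$, and $\rho_{D'}=-\rho_D$ on $\Q\Sigma_L$. So the distinct non-zero restrictions of the
horizontal $\rho_D$ can be listed as $\pm\phi_1,\dots,\pm\phi_n$. Put
$(\tau|\tau')=\sum_i\phi_i(\tau)\phi_i(\tau')$.

Let $\gamma\in\Sigma_L$. By (L3), $\phi_i(\gamma)\in\{0,\pm1\}$, and a horizontal color $D$ satisfies
$\rho_D(\gamma)=1$ exactly when $\gamma$ is a simple root moving $D$. This gives (1). It also shows
that $(\gamma|\cdot)$ is the sum of the distinct restrictions of the $\rho_D$, where $D$ is horizontal
and moved by $\gamma$. For inner $\gamma$ this sum is $\gamma^\vee$ or $\gamma^\vee/2$, which gives
(2). For outer $\gamma$ it has one term, so $(\gamma|\gamma)=1$. Hence $(\tau|\tau)=1$ for all
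$\tau\in\Delta$. Exactly one of the integers $\phi_i(\tau)$ is then non-zero, which gives (3).
\end{proof}

Let $O^1$ be the open $B$-orbit in $O$, and let $\X^1\subset\X^0$ be its preimage. Apply the local
structure theorem to the product of the $\sigma_D$ with $D$ vertical. We get $O^1=\Par_u\times Z$, and
hence $\X^1=\Par_u\times\X_Z$, where $\X_Z$ is the preimage of $Z$. For a function $g$ regular at the
general point of $\X_Z$, let $g^\flat$ be the $\Par_u$-invariant function that agrees with $g$ on
$\X_Z$. The map $g\mapsto g^\flat$ commutes with $G'\times L_0$. Every $\Par_u$-stable
$k[\Par_u]$-submodule $\NN\subset k[\X^1]$ is an equivariant sheaf on the group $\Par_u$, so
\begin{equation}\label{desc}
\NN=k[\Par_u]\otimes\NN^{\Par_u},\qquad \NN^{\Par_u}=\NN^\flat.
\end{equation}
The function $t^\nu$ is regular on $\X^1$ if and only if $\nu\in\Chi^+$. Therefore
\begin{equation}\label{decomp}
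k[\X^1]^{U'\times\Par_u}=\bigoplus_{\nu\in\Chi^+}E_\nu,
\end{equation}
where $E_\nu$ is the simple $L_0$-module generated by $t^\nu$. For $\eta\in\Chi(O)$ we have
$E_\eta=kt^\eta$ and $t^\eta E_\nu=E_{\nu+\eta}$.

For a simple root $\alpha$ of $L$ that is not a root of $L_0$, let $\Phi_\alpha$ be the set of roots
congruent to $\alpha$ modulo the root lattice of $L_0$. The vectors $e_{-\tau}$, $\tau\in\Phi_\alpha$,
span an $L_0$-module $\fq_\alpha$. Let $\fp$ be the Lie algebra of $\Par$. The space $\fp+\fq_\alpha$
is $\Par$-stable, and hence so is $E_\nu+\fq_\alpha E_\nu$. For $\nu,\nu'\in\Chi^+$ we write
$$\nu\to\nu'\quad\text{if}\quad t^{\nu'}\in(\fq_\alpha E_\nu)^\flat\ \text{ for some }\alpha.$$
In this case $\nu-\nu'\in\Phi_\alpha$.

\begin{proposition}\label{arrows}
Let $\nu$ and $\nu-\tau$ lie in $\Chi^+$. If $\tau\in\Delta$, then $\nu\to\nu-\tau$. Conversely, if
$\nu\to\nu-\tau$, then $\tau\in\Delta$ or $\tau\in\Chi(O)\cap\cone(\Sigma)$.
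\end{proposition}

\begin{proof}
(1) We first describe the arrows by a rational function. Fix $\alpha$ and
$\tau\in\Phi_\alpha\cap\Chi(\X)$, and write $\fq=\fq_\alpha$. Let $\fn$ be the sum of the negative root
spaces of the Lie algebra $\fl_0$ of $L_0$. For any $\nu\in\Chi(\X)$ let $\Ver(\nu)$ be the Verma
module of $\fl_0$ with generator $1_\nu$. We have a homomorphism of $\fl_0$-modules
$$\varphi_\nu:\fq\otimes\Ver(\nu)\to k(\X)^{U'\times\Par_u},\qquad
\xi\otimes y1_\nu\mapsto(\xi yt^\nu)^\flat\quad(y\in U(\fl_0)).$$
Its source is a free $U(\fn)$-module on $\fq\otimes1_\nu$.

Write $\tau_1<\tau$ if $\tau_1\in\Phi_\alpha$ and $\tau-\tau_1$ is a non-empty sum of positive roots of
$L_0$. The vectors $e_{-\tau_1}\otimes1_\nu$ with $\tau_1<\tau$ generate a submodule filtered by the
$\Ver(\nu-\tau_1)$, and $e_{-\tau}\otimes1_\nu$ is singular modulo this submodule. Call $\nu$
{\it regular} for $\tau$ if the Casimir operator of $\fl_0$ has on $\Ver(\nu-\tau)$ an eigenvalue
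different from those on all these $\Ver(\nu-\tau_1)$. This is a Zariski open condition. It holds
whenever $\nu-\tau$ is $L_0$-dominant, since the other eigenvalues are then larger.

For regular $\nu$, project $e_{-\tau}\otimes1_\nu$ to the corresponding eigenspace of the Casimir
operator. We obtain a singular vector $u_\tau(\nu)$, congruent to $e_{-\tau}\otimes1_\nu$ modulo the
image of $\fn$. Every singular vector of weight $\nu-\tau$ is a multiple of it. Its image is an
eigenvector of the Borel subgroup of $\GG$ or zero, so
$$\varphi_\nu(u_\tau(\nu))=a_\tau(\nu)\,t^{\nu-\tau}.$$
The projection is rational in $\nu$, and $\xi yt^\nu/t^\nu$ is polynomial in $\nu$. Hence $a_\tau$ is a
rational function on $\Chi(\X)$, defined at all regular points.

Let $\nu,\nu-\tau\in\Chi^+$. The image of $\varphi_\nu$ is then the semisimple module
$(\fq E_\nu)^\flat$, in which no highest weight vector lies in the image of $\fn$. So
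$\nu\to\nu-\tau$ if and only if $a_\tau(\nu)\ne0$.

(2) Let $\gamma$ be an inner root with $r=-\la\tau,\gamma^\vee\ra>0$. We compare $\tau$ with
$\tau'=s_\gamma\tau=\tau+r\gamma$. Let $D^\pm$ be the colors moved by $\gamma$, let $y=e_{-\gamma}$ be
normalized as in Lemma \ref{rankone}, and put
$$n^\pm=\rho_{D^\pm}(\nu),\qquad m=\la\nu,\gamma^\vee\ra+1,\qquad s_\gamma\cdot\nu=\nu-m\gamma.$$
The last formula defines the shifted action of $W$ on $\Chi(\X)$.

Take $\nu$ regular for $\tau'$ such that $s_\gamma\cdot\nu$ is regular for $\tau$, $m>r$, and
$\rho_{D^+}(\nu-\tau')<0$. These $\nu$ are Zariski dense, because $\rho_{D^+}$ and $\gamma^\vee$ are
linearly independent on $\Chi(\X)$. Indeed, $\gamma^\vee\ne0$, and by the proof of Lemma \ref{form} a
simple root of $G'$ moving $D^+$ lies in $\Sigma$ and gives these forms the values $1$ and $0$.

The vector $y^m1_\nu$ generates a copy of $\Ver(s_\gamma\cdot\nu)$ in $\Ver(\nu)$, and $y$ is locally
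nilpotent on the quotient. The weight of $u_{\tau'}(\nu)$ has value $m-r-1$ on $\gamma^\vee$. So
$y^{m-r}u_{\tau'}(\nu)$ is a non-zero singular vector, and it lies in
$\fq\otimes\Ver(s_\gamma\cdot\nu)$. Thus
\begin{equation}\label{kappa}
y^{m-r}u_{\tau'}(\nu)=\kappa\,u_\tau(s_\gamma\cdot\nu),\qquad\kappa\ne0.
\end{equation}
Applying $\varphi_\nu$ and Lemma \ref{rankone} to both sides, we get
\begin{equation}\label{refl}
\bigl(\rho_{D^+}(\nu-\tau')\bigr)_{m-r}\;a_{\tau'}(\nu)=\kappa\,(n^+)_m\;a_\tau(s_\gamma\cdot\nu).
\end{equation}
The first factor on the left is non-zero. Hence $a_{\tau'}\not\equiv0$ implies $a_\tau\not\equiv0$.

Suppose now that $\tau\in\Delta$. Then $\alpha$ is outer and $\tau\in W\alpha$. So $e_{-\tau}$ is an
extremal weight vector of $\fq$, and $\tau-j\gamma$ is not a root for $j>0$. Reduce \eqref{kappa}
modulo the images of the negative root vectors of $\fl_0$ other than $y$. The quotient of
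$\fq\otimes\Ver(\nu)$ is a free $k[y]$-module on $\fq\otimes1_\nu$, and $u_\tau(s_\gamma\cdot\nu)$
becomes
$$e_{-\tau}\otimes y^m1_\nu=\sum_{j=0}^r(-1)^j\binom mj\,y^{m-j}
\bigl(({\rm ad}\,y)^je_{-\tau}\otimes1_\nu\bigr).$$
Comparing the coefficients of $y^{m-r}(e_{-\tau'}\otimes1_\nu)$, we see that $\kappa\binom mr$ is a
non-zero constant independent of $\nu$.

By Lemma \ref{form}(3), the numbers $\rho_{D^\pm}(\tau')$ lie in $\{0,\pm1\}$, and their sum is $r$.
We label the colors so that these numbers are $1,0$ if $r=1$, and $1,1$ if $r=2$. The quotient
$(n^+)_m/(n^+-1)_{m-r}$ equals $n^+$ in the first case and $-n^+n^-$ in the second. So \eqref{refl}
gives an identity of rational functions
\begin{equation}\label{rec}
\binom mr a_{\tau'}(\nu)={\rm const}\cdot a_\tau(s_\gamma\cdot\nu)\prod_D\rho_D(\nu).
\end{equation}
Here the constant is non-zero, and $D$ runs over those of $D^\pm$ for which $\rho_D(\tau')=1$.

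(3) We prove the first assertion. Let the outer root $\alpha$ move the horizontal color $D^+$ and the
vertical color $D^-$. By Lemma \ref{rankone},
$$e_{-\alpha}t^\nu=\rho_{D^+}(\nu)\,t^{\nu-\alpha}+\la\nu,\alpha^\vee\ra\,g^-t^\nu.$$
The function $g^-$ lies in $k[O^1]$ and has weight $-\alpha\notin\Chi(O)$, so $(g^-)^\flat=0$. Thus
$a_\alpha$ is a non-zero multiple of $\rho_{D^+}$.

For $\tau\in W\alpha$ choose a chain $\alpha=\tau_0<\tau_1<\dots<\tau_q=\tau$ in which each step is the
reflection in an inner root. Iterating \eqref{rec}, we find that $a_\tau(\nu)$, multiplied by a
polynomial, is a product of factors
$$\rho_D(w\cdot\nu),\qquad\text{where }w\in W,\ \ w\tau=\tau_i,\ \ D\text{ is horizontal},\ \
\rho_D(\tau_i)=1.$$
Let $\nu,\nu-\tau\in\Chi^+$. Since $a_\tau$ is defined at $\nu$, it suffices to show that all these
factors are positive.

Let $\lambda$ be the rational combination of inner roots such that
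$\la\lambda,\gamma^\vee\ra=\la\nu,\gamma^\vee\ra+1$ for all inner $\gamma$. Then
$w\cdot\nu=\nu+w\lambda-\lambda$, and $(\gamma|\lambda)>0$ for all inner $\gamma$. By Lemma \ref{form},
$$\rho_D(w\cdot\nu)=\rho_D(\nu)+(\tau_i|w\lambda-\lambda)=\rho_D(\nu)+(\tau-\tau_i|\lambda).$$
If $i<q$, the first term is non-negative and the second is positive. If $i=q$, the second term vanishes
and $\rho_D(\nu)=\rho_D(\nu-\tau)+1>0$. Hence $a_\tau(\nu)\ne0$.

(4) We prove the converse. Suppose that $a_\tau\not\equiv0$. The group $W$ preserves $\Delta$ and
fixes $\Chi(O)$ pointwise. So by (2) we may assume that $\la\tau,\gamma^\vee\ra\le0$ for all inner
$\gamma$.

The monoid $\Omega$ generates $\Chi(\X)$, so the $\nu$ with $\nu,\nu-\tau\in\Chi^+$ are Zariski dense.
Hence $\nu\to\nu-\tau$ for one of them. By \eqref{desc},
$$t^{\nu-\tau}\in k[\Par_u]\,(E_\nu+\fq E_\nu).$$
By \eqref{val}, any $v\in\V(\X)$ is non-negative on $k[\Par_u]$ and is at least $v(\nu)$ on
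$E_\nu+\fq E_\nu$. So $v(\tau)\le0$, and $\tau\in\cone(\Sigma)$.

Spherical roots are non-negative combinations of simple roots. Therefore $\tau\in\cone(\Sigma_L)$ and
$\tau=\zeta+b\alpha+\theta$. Here $\zeta$ lies in the kernel of the form, $\theta$ is a non-negative
combination of inner roots, $0\le b\le1$, and $b=0$ unless $\alpha$ is outer. Since
$(\tau|\theta)\le0$, we have
$$(\tau|\tau)\le(\tau|b\alpha)\le b\sqrt{(\tau|\tau)}.$$
So the integer $(\tau|\tau)$ is $0$ or $1$. If it is $0$, then $\tau\in\Chi(O)$, because $\pi$ vanishes
on the roots of $L$. If it is $1$, then $b=1$ and $(\tau|\alpha)=1$, so $\tau-\alpha$ lies in the kernel
of the form. Thus $\tau-\alpha$ is a combination of roots of $L_0$ on which all coroots of $L_0$ vanish.
Hence $\tau=\alpha\in\Delta$.
\end{proof}

For $\chi\in\pi(\Omega)$ let $S_\chi$ be the space of $U'$-invariant functions of weight $\chi$ in
$k[\X]$. It is the $L$-module generated by the $t^\nu$ with $\nu\in\Omega\cap\pi^{-1}(\chi)$. We
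identify it with $S_M$, where $M$ is dual to the simple $G$-module of highest weight $\chi$. For
$v\in\V$ put
$$A_v=\{g\in k[O^1]\ ;\ v(g)\ge0\},\qquad\Chi_v=\{\eta\in\Chi(O)\ ;\ v(\eta)\ge0\}.$$
By \eqref{val}, the algebra $A_v$ contains $k[\Par_u]$ and is stable under $\Par$ and $\fl$. By
\eqref{desc}, $A_v=k[\Par_u]\otimes k[\Chi_v]$.

\begin{corollary}\label{lattice}
Let $v\in\V$ be non-negative on $A$. Only finitely many cosets $c$ with $\pi(c)=\chi$ meet $\hO$. On each
$c\cap\hO$ the form $v$ attains its minimum at some point $\nu_c$, and
$$A_vS_\chi=\bigoplus_{\pi(c)=\chi}A_v\otimes E_{\nu_c}.$$
In particular, $h(M)=\sum_{\pi(c)=\chi}d_c$.
\end{corollary}

\begin{proof}
By \eqref{desc} and \eqref{decomp}, the $T'\times\Par$-stable $A_v$-submodules of $k[\X^1]^{U'}$ are the
modules
$$\NN(\Psi)=k[\Par_u]\otimes\bigoplus_{\nu\in\Psi}E_\nu,\qquad\Psi\subset\Chi^+,\quad\Psi+\Chi_v=\Psi.$$
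The Lie algebra $\fl$ is generated by $\fp$ and the $\fq_\alpha$, and it preserves $A_v$. So $\NN(\Psi)$
is $\fl$-stable if and only if it contains all $\fq_\alpha E_\nu$ with $\nu\in\Psi$. Applying
\eqref{desc} to $k[\Par_u](E_\nu+\fq_\alpha E_\nu)$, we see that this holds if and only if $\Psi$ is
closed under the arrows. Hence $A_vS_\chi=\NN(\Psi)$, where $\Psi$ is the smallest set that contains
$\Omega\cap\pi^{-1}(\chi)$ and is closed under the arrows and under addition of $\Chi_v$. We claim that
$$\Psi=(\hO\cap\pi^{-1}(\chi))+\Chi_v.$$

Since $v$ extends to an element of $\V(\X)$, it is non-positive on $\Chi(O)\cap\cone(\Sigma)$. So the
right-hand side is closed under the arrows by Proposition \ref{arrows}, and it contains $\Psi$.

Conversely, let $\nu\in\Omega\cap\pi^{-1}(\chi)$ and $\nu-\tau_1-\dots-\tau_q\in\Chi^+$, with
$\tau_i\in\Delta$. If $(\tau_i|\tau_j)=-1$, then $\tau_i+\tau_j$ lies in the kernel of the form, and
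hence in $\Chi(O)\cap\cone(\Sigma)$. So $-\tau_i-\tau_j\in\Chi_v$, and we may discard this pair. If no
such pair remains, then by Lemma \ref{form}(3) no horizontal $\rho_D$ takes values of opposite signs on
the $\tau_i$. Therefore all the points $\nu-\tau_1-\dots-\tau_i$ lie in $\Chi^+$. By Proposition
\ref{arrows}, consecutive ones are joined by arrows. This proves the claim.

Since $A\subset A_v$, the $A_v$-module $A_vS_\chi$ is finitely generated. So $\Psi$ meets finitely many
cosets, and $v$ is bounded below on each of the intersections. The corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $M$ be the sum of the simple modules corresponding to the elements of $\Xi$. In this proof $c$ runs
over the cosets that meet $\hO$ and satisfy $\pi(c)\in\Xi$. For any choice of points $\nu_c\in c$, bases
of the $E_{\nu_c}$ together form an $F$-basis of $FS_M$, by Corollary \ref{lattice}. Their exterior
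product $f$ is a rational $B$-eigensection of $\LL_M$. Its weight is the restriction of $\bar\mu$ to
$T$, where $\mu=\sum d_c\nu_c$. Replacing $\nu_c$ by $\nu_c+\eta$ multiplies $f$ by $t^{d_c\eta}$. We
may therefore translate the affine space containing $P_M$ so that $f$ corresponds to the point $\mu$.

Let $v\in\V$ be non-negative on $A$, and choose the $\nu_c$ as in Corollary \ref{lattice}. Then
$A_vJ_M=A_vf$. By \eqref{val}, $v$ has the same minimum on $P_M$ and on $\sum d_cP_c$. Any other
$v\in\V$ is negative somewhere on $\Omega\cap\Chi(O)$, so it is unbounded below on $P_M$ and on each
$P_c$. Thus
\begin{equation}\label{mink}
P_M+\V^\vee=\sum d_cP_c+\V^\vee.
\end{equation}
A sum of concave functions is linear on a convex cone only if each term is. So (1) follows from
\eqref{mink} and Theorem \ref{general}(2).

Next we check that $\ord_Df=\ell_D(\mu)$, where $\ell_D$ is given by \eqref{ell}. If $D$ is the only
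color of $O$ moved by $\alpha$, then the weight of $f$ has value $\la\omega_D,\alpha^\vee\ra\ord_Df$ on
$\alpha^\vee$, as required. Suppose that $\alpha$ moves two colors $D^\pm$ of $O$. Then
$\alpha\in\Chi(O)$ by (L1), so the simple root $\alpha$ is orthogonal to the roots of $L_0$, and
$e_{-\alpha}$ commutes with $[L_0,L_0]$. The functions $g^\pm$ of Lemma \ref{rankone} lie in $F$ and are
$[L_0,L_0]$-invariant. Hence $e_{-\alpha}$ acts on the whole of $E_\nu$ as multiplication by
$\rho_{D^+}(\nu)g^++\rho_{D^-}(\nu)g^-$. By the Leibniz rule,
$$\rho_{D^+}(\mu)\,g^++\rho_{D^-}(\mu)\,g^-=e_{-\alpha}f/f=(\ord_{D^+}f)\,g^++(\ord_{D^-}f)\,g^-.$$
Since $g^\pm$ are linearly independent, $\ord_{D^\pm}f=\rho_{D^\pm}(\mu)$.

In both cases $\ell_D=\rho_D$ on $\Chi(O)$, so $\ell_D$ is the affine function of Section 4. Together with
\eqref{mink}, this shows that $Q_M=Q_\Xi$. Now (2) follows from Theorem \ref{general}(1).

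Finally, a valuation $v\in\V(\X)$ is bounded below on $k[\X]J_M$ if and only if it is non-negative on
$\Omega$. In that case its minimum there equals its minimum on $J_M$. Hence the convex hull $P'_M$ of the
highest weights of $k[\X]J_M$ satisfies
$$P'_M+\V(\X)^\vee=Q_\Xi+\cone(\Omega)-\cone(\Sigma).$$
The order of $t^\eta f$ along a color $D$ of $\X$ is $\ell_D(\mu)+\rho_D(\eta)$. So (3) follows from
Theorem \ref{general}(4).
\end{proof}

The first example shows that $\hO$ cannot be replaced by $\Omega$.

\begin{example}\label{ex1}
Let $G=SL_2$ and $L=GL_2\times GL_2$ act on the space $\X$ of quadruples $(u_1,u_2;u_1',u_2')$ of vectors
in $k^2$. The monoid $\Omega$ is freely generated by the weights $a,a'$ of the first coordinates of
$u_1,u_1'$ and the weights $z,d,d'$ of
$$\det(u_1,u_1'),\qquad\det(u_1,u_2),\qquad\det(u_1',u_2').$$
The divisors of $t^a,t^{a'},t^z$ are the colors, and only the last one, $D$, is vertical. The lattice
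$\Chi(O)$ has basis $z,d,d'$, and $\V$ is given by $v(d)+v(d')\ge2v(z)$. The simple roots of $L$ are
$$\beta=a-a'+z-d,\qquad\beta'=a'-a+z-d'.$$
Both are outer, so $\Delta=\{\beta,\beta'\}$, $L_0=T$ and $\ell_D=\beta^\vee$.

Let $c$ be the coset of $ia+ja'$, where $i,j\ge0$. The convex hull of $c\cap\Omega$ is a translate of
$\cone(z,d,d')$, so the integral fibers of $\Omega$ have only one chamber. On the other hand,
$$P_c+\V^\vee=ia+ja'+\conv\{0,\ j(d-z),\ i(d'-z)\}+\cone(z,d,d')+\V^\vee.$$
There are three chambers, according to which of $v(z),v(d),v(d')$ is the least. The corresponding
vertices of $Q_\Xi$ are multiples of $a+a'$, $a+a'+d-z$ and $a+a'+d'-z$. On these three vectors $\ell_D$
takes the values $1,0,0$. So $H_0$ has three closed orbits, and the closure of $D$ contains exactly two
of them.

This agrees with \cite{Te2}, where $H_0$ is identified with the blow-up at the vertex of the cone over the
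Grassmannian of planes in $k^4$. The closed $L$-orbits in this Grassmannian are
$\mathbb{P}^1\times\mathbb{P}^1$ and two points.
\end{example}

In the second example the group $W$ is non-trivial.

\begin{example}
Let $\X$ be any reductive monoid with unit group $L=\mathbb{G}_m\times SO_n$, $n\ge5$. Let $L$ act on the
left and $G=SO_{n-1}$ on the right. Then $\Omega$ consists of the triples $(q,\lambda,\chi)$, where
$(q,\lambda)$ is a highest weight of the monoid and $\chi$ interlaces $\lambda$:
$$\lambda_1\ge\chi_1\ge\lambda_2\ge\chi_2\ge\cdots.$$
The colors correspond to these inequalities, and only the first one is vertical. The root
$\varepsilon_1-\varepsilon_2$ is outer and the other simple roots of $L$ are inner. Hence
$$\Delta=\{\varepsilon_1\pm\varepsilon_j\ ;\ j\ge2\}.$$
The cosets $c$ are indexed by the interlacing patterns $(\chi;\lambda_2,\lambda_3,\dots)$, and the $P_c$
are polyhedra in the plane of $(q,\lambda_1)$. The equality $h(M)=\sum d_c$ is the dimension count for
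the restriction from $SO_{n-1}$ to $SO_{n-2}$.
\end{example}

\end{document}
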